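\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\flt}{Flt}
\DeclareMathOperator{\lin}{lin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Consecutive covering minima]{Consecutive covering minima of a convex body with an application to flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that consecutive covering minima of a centrally symmetric convex body satisfy $\mu_{k+1}\leq 2\mu_k$, which is best possible for every~$k$.
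Kannan \& Lov\'asz (1988) stated this inequality, but their argument gives only the factor~$3$, and a valid proof was known only for $k=1$.
For arbitrary convex bodies and $k\geq2$ we obtain the factor $2+(k-1)/k^2$.

We then turn to minima that are $j$ steps apart.
We bound $\mu_{k+j}/\mu_k$ by a constant multiple of the flatness constant in dimension~$3j$, uniformly in~$k$, and by $3+o(1)$ when $j$ is fixed and $k$ grows.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\R^n$ be a \emph{convex body}, by which we mean a compact convex set with interior points, and let $\La\subseteq\R^n$ be a lattice of full rank.
For $1\leq k\leq n$, the \emph{$k$th covering minimum} $\mu_k=\mu_k(K,\La)$ is the infimum of all $t>0$ for which the arrangement $tK+\La$ meets every affine subspace of dimension $n-k$.
These numbers do not change when $K$ is translated, and they satisfy $\mu_1\leq\ldots\leq\mu_n$.
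The first one is the reciprocal of the \emph{lattice-width} of~$K$, and the last one is the \emph{covering radius} $\mu(K,\La)$.

Kannan \& Lov\'asz~\cite{KL} introduced the covering minima in their work on the flatness theorem.
This theorem, which underlies Integer Programming in fixed dimension, says that $\mu_n/\mu_1$ is bounded in terms of~$n$ alone.
The least such bound is the \emph{flatness constant} $\flt(n)$.
The intermediate minima have since been studied in connection with (a) free planes in ball packings (Henk, Ziegler \& Zong~\cite{HZZ}), (b) densities of lattice arrangements (Gonz\'alez Merino \& Schymura~\cite{GS}), and (c) lattice polytopes with interior lattice points (Codenotti, Santos \& Schymura~\cite{CSS}, Krivoku\'ca~\cite{Kr}).

A basic question is how much the sequence can grow in a single step.
Theorem~2.13 of~\cite{KL} asserts that
\begin{equation}\label{eq:KL}
\mu_{k+1}(K,\La)\leq 2\,\mu_k(K,\La)\qquad\text{if $K$ is centrally symmetric.}
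\end{equation}
Averkov \& Wagner~\cite[Sect.~2]{AW} found an error in the proof and observed that the corrected argument yields the factor~$3$.
They established~\eqref{eq:KL} in the plane by other means, which settles the case $k=1$.
The general case is recorded as unresolved in~\cite[Sect.~4.3]{CMNS}, and we know of no later proof.
Without symmetry, Hurkens~\cite{Hu} showed that the best factor for $k=1$ is $1+2/\sqrt3\approx2.155$.

Our main result confirms~\eqref{eq:KL} and shows that symmetry matters little when $k$ is large (see Theorem~\ref{thm:main} for the full statement):

\begin{theorem*}
Let $1\leq k<n$.
Every centrally symmetric convex body satisfies $\mu_{k+1}\leq2\mu_k$, and for no~$k$ can the factor~$2$ be lowered.
If $k\geq2$, then every convex body satisfies
\[
\mu_{k+1}\leq\Big(2+\frac{k-1}{k^2}\Big)\mu_k .
\]
\end{theorem*}

For $k=n-1$ the first assertion says that if the lattice translates of a symmetric body~$K$ meet every line, then those of $2K$ cover the space.
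The proof is elementary.
As in~\cite{KL}, we project along a shortest lattice vector.
We then try to cover a given point by two translates, one whose shadow contains the image of the point and one whose shadow is adjacent to the first.
In the symmetric case one of the two always succeeds.

Iterating the theorem bounds $\mu_{k+j}/\mu_k$ exponentially in~$j$, whereas the flatness theorem gives a bound that grows with~$k$.
Both can be improved considerably (see Theorem~\ref{thm:steps}):

\begin{theorem*}
There is an absolute constant $c$ such that every convex body satisfies
\[
\mu_{k+j}\leq\max\{\flt(3j),\,cj\}\cdot\mu_k,\qquad\text{for all }k,j\geq1\text{ with }k+j\leq n.
\]
For fixed $j$ and $k\to\infty$, the factor can be replaced by $3+o(1)$.
\end{theorem*}

The recent preprint~\cite{Flat} proves $\flt(n)=O(n)$.
With this input, the first bound reads $\mu_{k+j}\leq O(j)\,\mu_k$, which is the best possible order for a bound valid for all~$k$.
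None of our proofs depends on~\cite{Flat}.

\subsection*{Organization of the paper}

Section~\ref{sect:review} collects the two facts from~\cite{KL} that we need.
In Section~\ref{sect:neighbor} we treat consecutive minima, first with and then without symmetry.
Section~\ref{sect:flatness} deals with several steps at once and ends with the questions that we leave open.

\section{A brief account of the projection method}\label{sect:review}

A \emph{lattice projection of rank~$k$} is an orthogonal projection $\varphi$ of~$\R^n$ whose kernel has dimension $n-k$ and is spanned by vectors of~$\La$.
Then $\varphi\La$ is a lattice in the image of~$\varphi$.
The following two lemmas are due to Kannan \& Lov\'asz~\cite{KL}.
We include their short proofs.

\begin{lemma}\label{lem:projections}
We have $\mu_k(K,\La)=\sup_\varphi\mu(\varphi K,\varphi\La)$, where $\varphi$ runs over the lattice projections of rank~$k$.
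\end{lemma}

\begin{proof}
The fibers of $\varphi$ have dimension $n-k$, so the supremum is at most~$\mu_k$.
Conversely, let $t$ exceed the supremum, and let $x+U$ be an affine subspace of dimension $n-k$.
By Kronecker's theorem, the closure of $U+\La$ contains a linear subspace $W$ of dimension $n-k$ that is spanned by lattice vectors.
By the choice of~$t$, the subspace $x+W$ meets $\inter(tK)+\La$.
This set is open and $\La$-periodic, so $x+U$ meets it as well.
\end{proof}

In particular, $\mu_k$ does not increase under lattice projections of rank at least~$k$.

From now on let $n\geq2$, and let $\|\cdot\|$ be the norm whose unit ball is $K-K$.
We fix a vector $v\in\La\setminus\{0\}$ of least norm, let $\pi$ be the lattice projection with kernel~$\R v$, and put
\[
\lambda:=\|v\|,\qquad e:=v/\lambda .
\]
Note that $\La\cap\R v=\Z v$.
Since $e\in K-K$, we may translate $K$ so that
\begin{equation}\label{eq:position}
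0\in K\quad\text{and}\quad e\in K.
\end{equation}
In this position, a combination of points of $K$ with non-negative coefficients that sum to at most~$t$ lies in~$tK$.

\begin{lemma}\label{lem:onestep}
We have $\mu(K,\La)\leq\mu(\pi K,\pi\La)+\lambda$.
\end{lemma}

\begin{proof}
Modulo $\La$, every point has the form $y+te$, with $y\in\mu(\pi K,\pi\La)K$ and $0\leq t<\lambda$.
\end{proof}

The estimate $\lambda\leq2\mu(\pi K,\pi\La)$, which is contained in Lemma~\ref{lem:line} below, turns Lemma~\ref{lem:onestep} into $\mu_{k+1}\leq3\mu_k$.
To reach the factor~$2$, we have to improve on Lemma~\ref{lem:onestep} whenever $\lambda>\mu(\pi K,\pi\La)$.

\section{Using a neighbor: The factor two}\label{sect:neighbor}

We keep the notation of the previous section.
We scale $K$ so that
\begin{equation}\label{eq:scale}
\mu(\pi K,\pi\La)=1,
\end{equation}
and then translate it so that~\eqref{eq:position} holds.
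Thus every line parallel to $v$ meets $K+\La$.
The first lemma describes how different translates of $K$ share such a line.

\begin{lemma}\label{lem:line}\
\begin{enumerate}
\item[(i)] If $a'+p=a+se$, with $a,a'\in K$, $p\in\La\setminus\{0\}$ and $s\in\R$, then $|s|\geq\lambda-1$.
\item[(ii)] If $a\in K$ and $\pi(a)$ is a boundary point of $\pi K$, then there are $a'\in K$ and $p\in\La\setminus\R v$ with $\pi(a'+p)=\pi(a)$.
\item[(iii)] We have $\lambda\leq n/(n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from $\lambda\leq\|p\|\leq\|a-a'\|+|s|\leq1+|s|$.

For~(ii), approach $\pi(a)$ by points outside of $\pi K$.
Each of them lies in a translate $\pi K+\pi(p)$ with $p\in\La\setminus\R v$.
These translates form a locally finite family of closed sets, so one of them contains~$\pi(a)$.

For~(iii) we use Lebesgue's covering theorem: if a $d$-dimensional cube is covered by finitely many closed sets, none of which meets two opposite facets, then some point lies in $d+1$ of the sets.
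Applied to a large cube in $\pi(\R^n)$, it yields a point in $n$ members of the covering $\pi K+\pi\La$.
Hence there are $a_1,\ldots,a_n\in K$, and $p_1,\ldots,p_n\in\La$ pairwise incongruent modulo~$\Z v$, such that the points $a_i+p_i$ lie on one line parallel to~$v$.
After adding multiples of~$v$ to the $p_i$ and renumbering, we have
\[
a_i+p_i=a_1+p_1+t_ie,\qquad 0=t_1\leq\ldots\leq t_n<\lambda.
\]
Put $a_{n+1}=a_1$, $p_{n+1}=p_1+v$ and $t_{n+1}=\lambda$.
For $1\leq i\leq n$ we have $p_{i+1}\neq p_i$, and so $t_{i+1}-t_i\geq\lambda-1$ by~(i).
Summation gives $\lambda\geq n(\lambda-1)$.
\end{proof}

Next, we attach two translates of $K$ to a given point.
We find the second one by moving along a ray until a further translate is met.
A device of this kind is used by Cslovjecsek, Malikiosis, Nasz\'odi \& Schymura~\cite[Lem.~3.1]{CMNS} to describe last-covered points.

\begin{lemma}\label{lem:two}
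Every point of $\R^n$ is congruent modulo $\La$ to a point $x$ for which there are $a,a'\in K$ with $\pi(a)\neq0$, a vector $p\in\La\setminus\R v$, and numbers
\[
0\leq\varepsilon\leq1,\qquad 0\leq t<\lambda,\qquad \lambda-1\leq s\leq1,
\]
such that $p=a-a'+se$ and
\begin{align}
x&=(1-\varepsilon)a+te,\label{eq:first}\\
x-p&=a'-\varepsilon a+(t-s)e.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:scale} we may assume that $\pi(x)\in\pi K$.
As $0\in\pi K$, the point $\pi(x)$ lies on a segment from $0$ to a non-zero boundary point $\pi(a)$ of $\pi K$, where $a\in K$.
Adding a multiple of $v$ to~$x$, we get~\eqref{eq:first} with $0\leq t<\lambda$.

Take $a'$ and $p$ from Lemma~\ref{lem:line}(ii).
Adding a multiple of $v$ to~$p$, we get $a'+p=a+se$ with $0\leq s<\lambda$.
Lemma~\ref{lem:line}(i), applied to $p$ and to $p-v$, shows that $s\geq\lambda-1$ and $\lambda-s\geq\lambda-1$.
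Finally, \eqref{eq:second} follows by subtraction.
\end{proof}

\subsection{Symmetric bodies}

In the symmetric case, the term $-\varepsilon a$ in~\eqref{eq:second} can be absorbed at no cost.

\begin{proposition}\label{prop:symmetric}
If $K$ is centrally symmetric and satisfies~\eqref{eq:scale}, then $\mu(K,\La)\leq2$.
\end{proposition}

\begin{proof}
If $z$ is the center of $K$, then $K-K=2(K-z)$, and hence $z\pm e/2\in K$.
We may therefore achieve~\eqref{eq:position} by moving the center to~$e/2$.
Then $e-K=K$.

Let $x$ be as in Lemma~\ref{lem:two}.
If $t\leq1+\varepsilon$, then $x\in2K$ by~\eqref{eq:first}.
Otherwise $t-s-\varepsilon>0$, because $s\leq1$.
Now~\eqref{eq:second} gives
\[
x-p=a'+\varepsilon(e-a)+(t-s-\varepsilon)e\in(1+t-s)K.
\]
Since $t<\lambda$ and $s\geq\lambda-1$, we conclude that $x-p\in2K$.
\end{proof}

\subsection{Bodies without symmetry}

In general $e-a$ need not lie in~$K$.
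We replace it by a point of $K$ whose image lies as far as possible in the direction~$-\pi(a)$, and we control the loss by two more appeals to the minimality of~$v$.

\begin{proposition}\label{prop:general}
If $K$ satisfies~\eqref{eq:scale} and $\eta:=\lambda-1$, then
\[
\mu(K,\La)\leq2+\max\{0,\eta(1-\eta)\}.
\]
\end{proposition}

\begin{proof}
Suppose that $\xi>0$ and $x\notin(2+\xi)K+\La$.
It suffices to show that $\xi<\eta(1-\eta)$.
We take $x$ as in Lemma~\ref{lem:two}.
By~\eqref{eq:first} we have
\begin{equation}\label{eq:t}
1+\varepsilon+\xi<t<1+\eta .
\end{equation}
In particular, $\varepsilon<\eta-\xi$ and $\eta>0$.
Let $r\geq0$ be maximal with $-r\pi(a)\in\pi K$, and choose $b\in K$ with $\pi(b)=-r\pi(a)$.
Then $b+ra=\gamma e$, for some $\gamma\in\R$.

\smallskip
\emph{Claim 1:} We have $r\geq\eta$.

\noindent
The point $\pi(b)$ lies on the boundary of $\pi K$.
By Lemma~\ref{lem:line}(ii), there are $b'\in K$ and $q\in\La\setminus\R v$ with $ra+b'+q=\sigma e$ for some $\sigma\in\R$.
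Adding a multiple of $v$ to $q$, we may assume that $0\leq\sigma<\lambda$.
Then $q\in\sigma K-(1+r)K$, and so $\lambda\leq\|q\|\leq\max\{\sigma,1+r\}$.
This forces $\lambda\leq1+r$, which is the claim.

\smallskip
In particular $r>0$, and we can rewrite~\eqref{eq:second} as
\[
x-p=a'+\frac{\varepsilon}{r}\,b+\tau e,\qquad\text{where }\ \tau:=t-s-\frac{\varepsilon\gamma}{r}.
\]
Since $x-p\notin(2+\xi)K$, we have $\tau>1+\xi-\varepsilon/r$ or $\tau<0$.
Fix an alternative that holds, and define
\[
(s_*,d):=
\begin{cases}
(s,\ 1+r-\gamma)&\text{in the first case,}\\
(\lambda-s,\ \gamma)&\text{in the second case.}
\end{cases}
\]
In both cases $\eta\leq s_*\leq1$.
Using the upper bound on $t$ from~\eqref{eq:t} in the first case, and the lower bound in the second, we arrive at the same inequality
\begin{equation}\label{eq:loss}
\xi<\eta-s_*+\varepsilon\,\frac{d-r}{r}.
\end{equation}
As $\xi>0$ and $s_*\geq\eta$, it implies $d>r$.
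Hence $\theta:=s_*r/d$ lies in $[0,1]$.

\smallskip
\emph{Claim 2:} We have $s_*\geq\eta d$.

\noindent
In the first case $de=(e-b)+r(e-a)$, and thus
\[
p=a-a'+s_*e=\big((1-\theta)a+\theta e-a'\big)+\frac{s_*}{d}(e-b).
\]
In the second case $de=b+ra$, and thus
\[
p-v=a-a'-s_*e=\big((1-\theta)a-a'\big)-\frac{s_*}{d}\,b.
\]
By~\eqref{eq:position}, either formula exhibits a non-zero lattice vector of norm at most $1+s_*/d$.
This norm is at least $1+\eta$, and the claim follows.

\smallskip
We insert Claim~2 and $\varepsilon<\eta-\xi$ into~\eqref{eq:loss} and obtain
\[
\xi<\eta-\eta d+(\eta-\xi)\Big(\frac dr-1\Big).
\]
This simplifies to $\xi<\eta(1-r)$, and Claim~1 gives $\xi<\eta(1-\eta)$.
\end{proof}

We can now state the outcome of this section, without any normalization of~$K$.

\begin{theorem}\label{thm:main}
Let $K\subseteq\R^n$ be a convex body and let $\La$ be a lattice of full rank, where $n\geq2$.
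If $K$ is centrally symmetric, put $c_k=2$ for all $k\geq1$.
Otherwise, put $c_1=9/4$ and $c_k=2+(k-1)/k^2$ for $k\geq2$.
\begin{enumerate}
\item[(i)] If $\pi$ is the projection along any non-zero lattice vector that is shortest with respect to $K-K$, then $\mu(K,\La)\leq c_{n-1}\,\mu(\pi K,\pi\La)$.
\item[(ii)] For $1\leq k<n$, we have $\mu_{k+1}(K,\La)\leq c_k\,\mu_k(K,\La)$.
\end{enumerate}
Moreover, in every dimension $n\geq2$ there are a symmetric convex body and a lattice with $\mu_1=\ldots=\mu_{n-1}=1$ and $\mu_n=2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:line}(iii), the number $\eta$ in Proposition~\ref{prop:general} is at most $1/(n-1)$.
The function $\eta(1-\eta)$ is at most $1/4$ and increases for $\eta\leq1/2$.
So~(i) follows from Propositions~\ref{prop:symmetric} and~\ref{prop:general}.

For~(ii), let $\varphi$ be a lattice projection of rank $k+1$, and apply~(i) to $\varphi K$ and $\varphi\La$.
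Projections preserve symmetry, and $\pi\circ\varphi$ is a lattice projection of rank~$k$.
Hence $\mu(\varphi K,\varphi\La)\leq c_k\,\mu_k(K,\La)$, and we conclude by Lemma~\ref{lem:projections}.

For the last assertion, take $K=[-\frac12,\frac12]^n$ and the checkerboard lattice $\La=\{z\in\Z^n:z_1+\ldots+z_n\text{ is even}\}$.
A point with $x_i\in\frac12+\Z$ lies in two cubes $K+z$ and $K+z'$, where $z,z'\in\Z^n$ differ by the $i$th unit vector.
One of $z,z'$ belongs to~$\La$.
Every line contains such a point for some~$i$, so $\mu_{n-1}\leq1$.
The hyperplane $x_1=\frac12$ shows that $\mu_1\geq1$.
The point $(1,0,\ldots,0)$ shows that $\mu_n\geq2$, and equality holds by~(ii).
\end{proof}

Thus the factor $3$ drops to at most $9/4$ for all convex bodies, and the best factor tends to~$2$ as $k\to\infty$.
For $k\geq6$ our bound is smaller than Hurkens' planar constant.

Part~(i) also has a direct geometric meaning.
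Suppose that $K$ is symmetric and that some translate of $K$ overlaps no member of the arrangement $K+\La$.
Then $\mu(K,\La)\geq2$, and so $\mu(\pi K,\pi\La)\geq1$.
Hence, in the direction of each shortest lattice vector, there is a line that avoids the interiors of all members.

\begin{remark}
For $n=2$, the constant $9/4$ in part~(i) cannot be lowered.
Let $K=\conv\{(6,0),(0,6),(-3,0),(0,-3)\}$, and let $\La$ be generated by $v=(0,6)$ and $(4,-4)$.
The body $K-K$ is the hexagon with vertices $\pm(9,0)$, $\pm(0,9)$, $\pm(6,-6)$, so both generators have norm~$2/3$.
They are shortest, since $\|z\|\geq|z_1+z_2|/9$ and $z_1+z_2\in6\Z$ for $z\in\La$.
We have $\mu(\pi K,\pi\La)=4/9$.
On the other hand, $\inter K$ contains no point of $(2,-2)+\La$, and so $\mu(K,\La)\geq1$.
\end{remark}

\section{An application to flatness}\label{sect:flatness}

For $k,j\geq1$, let $C(k,j)$ be the supremum of $\mu_{k+j}/\mu_k$ over all convex bodies and lattices in dimension at least $k+j$.
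By Lemma~\ref{lem:projections}, it is enough to consider dimension $n=k+j$.
In particular, $C(1,j)=\flt(j+1)$, which is at least $j+1$ because of the standard simplex.
Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:iterated}
2\leq C(k,j)\leq(9/4)^j.
\end{equation}
To bound $C(k,j)$ from above we may assume that
\begin{equation}\label{eq:setting}
n=k+j\qquad\text{and}\qquad\mu_k(K,\La)<1,
\end{equation}
and we then have to estimate $\mu(K,\La)$.

\subsection{A bound for every index}

For a convex body and a lattice in a $d$-dimensional space, write $D(K,\La):=(\det\La/\vol K)^{1/d}$.
The arrangement $\lambda K+\La$ is a packing and $\mu(K,\La)K+\La$ is a covering, so
\begin{equation}\label{eq:density}
\lambda\leq D(K,\La)\leq\mu(K,\La).
\end{equation}
We use the subspace flatness theorem of Reis \& Rothvoss~\cite{RR}.
It provides an absolute constant $c_0$ such that every convex body $K\subseteq\R^n$ satisfies
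\begin{equation}\label{eq:RR}
\mu(K,\La)\leq c_0\log^3(2n)\cdot\sup_\varphi D(\varphi K,\varphi\La),
\end{equation}
where $\varphi$ runs over all lattice projections of positive rank.
The right hand side is controlled by a recursion on the volumes of successive projections (cf.~Xue~\cite{Xue} for a related one).

\begin{lemma}\label{lem:volume}
If $K\subseteq\R^d$, $d\geq k$ and $\mu_k(K,\La)\leq1$, then
\[
D(K,\La)\leq(k+1)^{(d-k)/k}.
\]
\end{lemma}

\begin{proof}
We use induction on $d$.
The case $d=k$ follows from~\eqref{eq:density}.
For $d>k$, put $D=D(K,\La)$ and $D'=D(\pi K,\pi\La)$, and let $|v|$ be the Euclidean length of~$v$.
The body $K$ has a chord of length $|v|/\lambda$ parallel to~$v$.
Its Steiner symmetral in this direction therefore contains a bipyramid of that total height over $\pi K$, and we get
\[
\vol K\geq\frac{|v|}{d\lambda}\vol(\pi K),\qquad\det\La=|v|\det(\pi\La).
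\]
Hence $D^d\leq d\lambda(D')^{d-1}$.
Since $\lambda\leq D$, this gives
\[
D\leq d^{1/(d-1)}D'\leq(k+1)^{1/k}D'.
\]
As $\mu_k(\pi K,\pi\La)\leq1$, the induction hypothesis applies to~$D'$.
\end{proof}

\begin{proposition}\label{prop:uniform}
There is an absolute constant $c$ such that $C(k,j)\leq\max\{\flt(3j),cj\}$ for all $k,j\geq1$.
\end{proposition}

\begin{proof}
Assume~\eqref{eq:setting} and put $P=(k+1)^{j/k}$.
Every lattice projection of positive rank satisfies $D(\varphi K,\varphi\La)\leq P$.
For rank at least $k$ this follows from Lemma~\ref{lem:volume}, and for smaller rank from~\eqref{eq:density} and Lemma~\ref{lem:projections}.
Note that $P$ decreases in~$k$.
We distinguish three ranges.

If $k\leq2j$, then $\mu(K,\La)\leq\flt(n)\mu_1\leq\flt(3j)$.
Here we use that $\flt$ is non-decreasing, as one sees by taking products with long segments.

If $2j<k\leq j^2$, then $P\leq\sqrt{2j+1}$ and $n\leq2j^2$.
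So~\eqref{eq:RR} gives $\mu(K,\La)\leq c_0\log^3(4j^2)\sqrt{2j+1}=O(j)$.

If $k>j^2$, then $P\leq(j^2+1)^{1/j}\leq3$.
We project $j$ times, each time along a shortest vector of the current lattice.
By~\eqref{eq:density} each of these vectors has norm at most~$P$, and the final covering radius is at most~$1$.
Lemma~\ref{lem:onestep} yields $\mu(K,\La)\leq1+3j$.
\end{proof}

\subsection{An absolute constant for large indices}

When $k$ is large compared to~$j$, the dependence on $j$ disappears.
The proof follows Bogolyubov's method~\cite{Bo} of studying sumsets through large Fourier coefficients.
The additional ingredient is a pigeonhole argument, which finds $j$ short lattice vectors orthogonal to all the relevant frequencies.

\begin{proposition}\label{prop:three}
For every $j\geq1$ and $0<\delta\leq1$, there is $k_0$ such that $C(k,j)\leq3+6\delta$ for all $k\geq k_0$.
\end{proposition}

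\begin{proof}
Assume~\eqref{eq:setting}, and define
\[
M:=(9/4)^j,\qquad\tau:=\frac{\delta}{2Mj},\qquad\rho:=\tau^j.
\]
These numbers do not depend on~$n$.
Instead of~\eqref{eq:position}, we now place the centroid of $K$ at the origin.
The classical inclusion $-K\subseteq nK$ then gives $K-K\subseteq(n+1)K$.
By~\eqref{eq:iterated} we have $MK+\La=\R^n$.

Define functions on the torus $\R^n/\La$ by
\begin{align*}
f(x)&:=\min\{t\geq0:x\in tK+\La\},\\
g(x)&:=\min\big\{1,\max\{0,(1+2\delta-f(x))/\delta\}\big\}.
\end{align*}
Then $g=1$ on $(1+\delta)K+\La$ and $g=0$ outside of $(1+2\delta)K+\La$.
Moreover, $|g(x+u)-g(x)|\leq(n+1)\|u\|/\delta$ for all $x,u\in\R^n$.

Let $\hat g(y)$, for $y$ in the dual lattice~$\La^*$, be the Fourier coefficients of $g$ with respect to the Haar probability measure.
The function $x\mapsto g(x+tu)-g(x)$ has the coefficients $\hat g(y)(\exp(2\pi\mathrm{i}\,t\,y^\intercal u)-1)$.
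Letting $t\to0$, we find that
\begin{equation}\label{eq:frequency}
|\hat g(y)|\cdot|y^\intercal u|\leq\frac{(n+1)\|u\|}{2\pi\delta}.
\end{equation}
Let $S:=\{y\in\La^*:|\hat g(y)|\geq\rho^3/2\}$.
Parseval's identity shows that $|S|\leq4\rho^{-6}$.

\smallskip
\emph{Claim:} If $n$ is large in terms of $j$ and $\delta$, then there are linearly independent $v_1,\ldots,v_j\in\La$ of norm at most $2M$ that are orthogonal to~$S$.

\noindent
Since $2MK+2\La=\R^n$, each of the $2^n$ classes of $\La/2\La$ has a representative in $2MK$.
These representatives and their differences have norm at most~$2M$.
For a representative $u$ and $y\in S$, the number $y^\intercal u$ is an integer, and by~\eqref{eq:frequency} its absolute value is at most $T:=M(n+1)/(\delta\rho^3)$.
So the vector $(y^\intercal u)_{y\in S}$ takes at most $(2T+1)^{|S|}$ values, a number bounded by a polynomial in~$n$.
For large~$n$, some value is therefore taken by $2^j$ representatives.
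Subtracting one of them from all, we get $2^j$ vectors of norm at most $2M$ that are orthogonal to $S$ and lie in distinct classes modulo~$2\La$.
Some $j$ of them are linearly independent modulo~$2$, and hence over~$\R$.
This proves the claim.

\smallskip
We average $g$ along these vectors and put
\[
h(x):=\int_{[0,1]^j}g(x+t_1v_1+\ldots+t_jv_j)\,dt.
\]
Then $\hat h(y)=\hat g(y)$ if $y$ is orthogonal to all the $v_i$, and $\hat h(y)=0$ otherwise.
In particular, $\hat h$ and $\hat g$ agree on~$S$.

Next we show that $h\geq\rho$ everywhere.
Write $v_i=2M(a_i-b_i)$ with $a_i,b_i\in K$, and let $w:=\frac\delta j\sum_ib_i$.
For $t\in[0,\tau]^j$ we have
\[
w+\sum_{i=1}^jt_iv_i=\frac\delta j\sum_{i=1}^j\Big(b_i+\frac{t_i}{\tau}(a_i-b_i)\Big)\in\delta K.
\]
Given $x$, the affine subspace $x-w+\lin\{v_1,\ldots,v_j\}$ has dimension $n-k$.
By~\eqref{eq:setting} it contains a point $x-w+\sum_is_iv_i$ of $K+\La$.
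It follows that $g\big(x+\sum_i(s_i+t_i)v_i\big)=1$ for all $t\in[0,\tau]^j$.
The integrand defining $h$ has period~$1$ in each variable, so $h(x)\geq\tau^j=\rho$.

The triple convolutions of $g$ and of $h$ are continuous and have absolutely convergent Fourier series.
For every $x$ we thus obtain
\[
(g*g*g)(x)\geq(h*h*h)(x)-\sum_{y\notin S}|\hat g(y)|^3\geq\rho^3-\frac{\rho^3}{2}\sum_{y\in\La^*}|\hat g(y)|^2\geq\frac{\rho^3}{2}.
\]
Hence $x$ is a sum of three points at which $g$ is positive, and so it lies in $(3+6\delta)K+\La$.
\end{proof}

Together with~\eqref{eq:iterated}, the two propositions give the second result announced in the introduction.

\begin{theorem}\label{thm:steps}
There is an absolute constant $c$ such that, for every $j\geq1$,
\[
\flt(j+1)\leq\sup_{k\geq1}C(k,j)\leq\max\{\flt(3j),cj\}
\]
and
\[
2\leq\liminf_{k\to\infty}C(k,j)\leq\limsup_{k\to\infty}C(k,j)\leq3.
\]
\end{theorem}

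While Theorem~\ref{thm:main} determines the best one-step constant for symmetric bodies, two questions remain open.
The first is the exact value of $C(k,1)$ for $k\geq2$, which we have located between $2$ and $2+(k-1)/k^2$.
We know of no convex body with $\mu_{k+1}>2\mu_k$ for any $k\geq2$.
The second is whether $C(k,j)\to2$ as $k\to\infty$ for every fixed~$j$, as it does for $j=1$.

\end{document}
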